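\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\CC}{{\mathbb{C}}}

\title{Meridian lengths and products of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Purcell's theorem that the knotting strand of
a hyperbolic generalized augmented link has meridian shorter than $4$.
We write meridians as products of two involutions, apply the triangle
inequality to each product, and add. The same inequalities improve the
bound to $4\cos(\pi/(m+1))$ when some crossing circle encircles $m$
strands.
\end{abstract}
\maketitle

\section{Introduction}

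The meridian of a hyperbolic knot has a length, measured on the
boundary of the maximal cusp, and by Mostow--Prasad rigidity this
number depends only on the knot. One would like to estimate it from a
diagram.

Purcell \cite{purcell} approached this problem through
\emph{generalized augmented links}, whose Dehn fillings include all
knot complements. Her main theorem \cite[Theorem 3.4]{purcell} states
that if such a link is hyperbolic, then the meridian of its knotting
strand is strictly shorter than $4$ on the maximal cusp about that
strand. In this paper we give a simpler proof, which also yields a
better bound.

\subsection{Meridians}

The theorem of Agol \cite{agol} and Lackenby \cite{lackenby:word}
bounds the meridian length of any hyperbolic knot by $6$. It has been
conjectured that the correct bound is $4$. This is known for
alternating knots \cite{adams:cusp} and for many adequate knots
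\cite{bk}. Examples of Agol \cite{agol}, extended by Purcell
\cite[Section 4]{purcell}, show that no smaller constant will do,
either in the conjecture or in Purcell's theorem.

The only earlier proof of her theorem known to us is the original one.
It first realizes the fixed set of an involution of the link
complement as a totally geodesic surface. The lifts of this surface
are disjoint planes, evenly spaced at each cusp and orthogonal to the
meridian. The proof then straightens the sides of half a crossing disk
inside these planes, and follows an argument of Adams \emph{et al.}\
\cite[Theorem 4.1]{adams:II}: in the resulting chain of horospheres,
the sides meet the smallest one at or above its equator. This gives
length at most $4$, and a further argument rules out equality.

\subsection{Involutions}

Our proof rests on a Euclidean observation. If a translation is a
product of two involutions, its length is at most twice the distance
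from any fixed point of the first to any fixed point of the second.
Applied to the meridians on a crossing disk, this shows that the
meridian length $\ell$ satisfies
\[
  \ell\,u_j\le 2(u_{j-1}+u_{j+1}), \qquad j=1,\dots,n,
\]
for some positive numbers $u_1,\dots,u_n$, where $u_0=u_{n+1}=0$.
Adding gives $\ell<4$.

Thus we need no totally geodesic surface, no straightening of arcs, no
extremal horosphere, and no separate case of equality. Beyond the
usual description of cusps, the proof uses only rigidity, applied to
one automorphism of the fundamental group.

We keep several ideas from earlier work. The symmetry of the link
complement, and the use of one crossing disk viewed from the cusp of
its crossing circle, are Purcell's. The chain of horoballs comes from
\cite{adams:II}, and our inequality at the smallest horoball recovers
the weak bound found there. The change of coordinates that we use is
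standard; compare Thistlethwaite and Tsvietkova
\cite[Lemma 4.1.1]{tt}. Our contribution is to obtain the inequality
at every horoball directly from the group, and to sum.

\subsection{Organization}

Section \ref{sec:links} describes the links in coordinates. Section
\ref{sec:meridians} contains the whole proof. In Section
\ref{sec:families} we deduce the improved bound, which restricts the
families whose meridian lengths can tend to $4$.

\section{Generalized augmented links}
\label{sec:links}

\subsection{Twisting}

Let $P$ be the projection sphere of a knot or link diagram, and let
$\rho$ be the reflection of $S^3$ in $P$.

\begin{define}
\label{def:twist}
A \emph{generalized twist region}, with $m\ge2$ strands and
$h\in\mathbb{Z}$ half twists, is a cylinder in $S^3$ with coordinates
$(z,t)\in\CC\times[0,1]$, $|z|\le3$, on which
$\rho(z,t)=(\bar z,t)$, and which meets the link in the arcs
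\[
  t\mapsto (e^{\pi i h t}a_j,\,t), \qquad -1<a_1<\dots<a_m<1.
\]
\end{define}

These arcs are the parallel strands on a twisted ribbon of
\cite{purcell}. We will not need the regions to be maximal, or their
full twists to be removed.

\subsection{Augmenting}

Enclose all crossings of the diagram in disjoint generalized twist
regions, so that the rest of the link lies in $P$.

\begin{define}
Add to each region the \emph{crossing circle} $|z|=2$, $t=1/2$. The
result is a \emph{generalized augmented link} $L$. Its original
components are the \emph{knotting strands}.
\end{define}

The solid tori $1\le|z|\le3$ are closed regular neighborhoods of the
crossing circles. We identify $S^3-L$ with the complement $M$ of these
solid tori and the knotting strands.

\section{Meridians}
\label{sec:meridians}

Assume that $M=\HH^3/\Gamma$ is hyperbolic, of finite volume. Let $K$
be a knotting strand, and let $C$ be a crossing circle about $m$
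strands that all belong to $K$. In Purcell's theorem $K$ is the only
knotting strand, so any crossing circle will do. (There is one, since
the unknot is not hyperbolic.)

By a \emph{meridian} we mean an element of $\Gamma=\pi_1(M)$ freely
homotopic to a meridian of $K$, with either orientation. Longitudes of
$C$ are defined likewise.

\subsection{Reflection and involutions}

We use Mostow--Prasad rigidity \cite{mostow, prasad} in the following
form: every automorphism of $\Gamma$ is conjugation by a unique
isometry of $\HH^3$, possibly orientation reversing.

\begin{lemma}
\label{lemma:involutions}
There are isometric involutions $r_0,\dots,r_m$ of $\HH^3$ such that
each $r_jr_{j-1}$ is a meridian and $r_mr_0$ is a longitude of $C$.
\end{lemma}

\begin{proof}
Define $\sigma\colon M\to M$ to be $\rho$ outside the twist regions,
and $(z,t)\mapsto(e^{2\pi i h t}\bar z,t)$ in a region with $h$ half
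twists. Both formulas fix the knotting strands pointwise and square to
the identity. Their domains meet in $M$ only at $t=0$ and $t=1$, where
they agree. So $\sigma$ is an involution of $M$.

In the twist region of $C$, consider the disk $|z|<1$, $t=0$,
punctured at $a_1,\dots,a_m$. Choose
\[
  -1<b_0<a_1<b_1<\dots<a_m<b_m<1,
\]
and take $b_0$ as basepoint. Let $g_j\in\Gamma$ be the class of the
counterclockwise circle with diameter $[b_0,b_j]$, with $g_0=1$. Only
the puncture $a_j$ lies between the circles for $g_{j-1}$ and $g_j$,
so $g_jg_{j-1}^{-1}$ is a meridian. The last circle encloses all the
punctures, so $g_m$ is a longitude of $C$.

On this disk $\sigma$ is complex conjugation, which reverses each
circle. By rigidity $\sigma_*$ is conjugation by an isometry $r$. Then
$r^2=1$ by uniqueness, and $rg_jr=g_j^{-1}$. Put $r_j=g_jr$. We get
$r_jr_k=g_jg_k^{-1}$ for all $j$ and $k$, and this gives every claim.
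\end{proof}

\subsection{The universal cover}

We work in the upper half space model, with boundary
$\CC\cup\{\infty\}$.

\begin{lemma}
\label{lemma:triangle}
Let $r$ and $s$ be isometric involutions of $\HH^3$ with $sr$
parabolic. Then $r$ and $s$ fix the fixed point of $sr$. If
$sr(z)=z+\tau$, and $a,b\in\CC$ satisfy $r(a)=a$ and $s(b)=b$, then
$|\tau|\le2|a-b|$.
\end{lemma}

\begin{proof}
Both $r$ and $s$ conjugate $sr$ to its inverse, so they fix its unique
fixed point. If that point is $\infty$, then $s$ acts on $\CC$ as a
similarity, and as an isometry because $s^2=1$. Hence
\[
  |\tau|=|s(a)-a|\le|s(a)-s(b)|+|b-a|=2|a-b|. \qedhere
\]
\end{proof}

Let $\ell$ be the meridian length on the maximal cusp about $K$. This
cusp lifts to horoballs with disjoint interiors. Each meridian is a
parabolic that translates the boundary of one of these horoballs by
$\ell$, and two meridians with the same fixed point are equal or
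inverse.

\begin{theorem}[Purcell]
\label{thm:main}
The length $\ell$ of the meridian on the maximal cusp about $K$
satisfies $\ell<4$.
\end{theorem}

\begin{proof}
Take the involutions of Lemma \ref{lemma:involutions}, and put the
fixed point of the longitude $r_mr_0$ at $\infty$. This point belongs
to the cusp of $C$, so all horoballs of $K$ are centered in $\CC$.

We first remove repetitions. Write $p_j=r_jr_{j-1}$. If $p_j$ and
$p_{j+1}$ are powers of the same meridian, then so is
$p_{j+1}p_j=r_{j+1}r_{j-1}$; in that case delete $r_j$ and renumber.
When no more deletions are possible, we have a sequence
$r_0,\dots,r_n$ with the same two ends, $1\le n\le m$, in which each
$p_j$ is a power of a meridian. No $p_j$ is trivial: for $n\ge2$ this
would allow a deletion, and for $n=1$ it would make the longitude
trivial. So $p_j$ fixes the center $x_j$ of a unique horoball $H_j$ of
$K$, and $x_j\ne x_{j+1}$, since equality would allow a deletion. Set
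$x_0=x_{n+1}=\infty$. By Lemma \ref{lemma:triangle}, applied to the
$p_j$ and to $r_nr_0$, each $r_j$ fixes both $x_j$ and $x_{j+1}$.

Write the Euclidean diameter of $H_j$ as $1/u_j^2$, with $u_j>0$, and
set $u_0=u_{n+1}=0$. Consecutive horoballs have disjoint interiors,
which by Pythagoras means that $|x_j-x_{j+1}|\ge1/(u_ju_{j+1})$ for
$1\le j<n$.

Now fix $j$ with $1\le j\le n$, and change coordinates by
\[
  \varphi(z)=\frac{1}{u_j^2\,(z-x_j)}.
\]
Then $|\varphi(x_{j\pm1})|\le u_{j\pm1}/u_j$, including when
$x_{j\pm1}=\infty$. The map $\varphi$ carries $H_j$ to the horoball
above height $1$, so $p_j$ becomes a translation of length at least
$\ell$. Its factors $r_{j-1}$ and $r_j$ now fix $\varphi(x_{j-1})$ and
$\varphi(x_{j+1})$, respectively. Lemma \ref{lemma:triangle} gives
$\ell\le2|\varphi(x_{j-1})-\varphi(x_{j+1})|$, and therefore
\begin{equation}
\label{eq:three}
  \ell\,u_j\le2(u_{j-1}+u_{j+1}).
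\end{equation}
Summing over $j$,
\[
  \ell\sum_{j=1}^n u_j\;\le\;4\sum_{j=1}^n u_j-2u_1-2u_n
  \;<\;4\sum_{j=1}^n u_j. \qedhere
\]
\end{proof}

\section{Families with meridians approaching $4$}
\label{sec:families}

Purcell's examples \cite[Theorem 4.3]{purcell} show that $4$ is the
best constant valid for all $m$. For a given $m$ we can do better, by
weighting the sum with the familiar positive eigenvector of a path
graph.

\begin{corollary}
\label{cor:cosine}
In the setting of Section \ref{sec:meridians},
$\ell\le4\cos\bigl(\pi/(m+1)\bigr)$.
\end{corollary}

\begin{proof}
Let $\theta=\pi/(n+1)$ and $w_j=\sin j\theta$. Then $w_0=w_{n+1}=0$,
while $w_j>0$ and $w_{j-1}+w_{j+1}=2w_j\cos\theta$ for $1\le j\le n$.
Multiply \eqref{eq:three} by $w_j$ and sum:
\[
  \ell\sum_{j=1}^n u_jw_j\le2\sum_{j=1}^n u_j(w_{j-1}+w_{j+1})
  =4\cos\theta\sum_{j=1}^n u_jw_j.
\]
Since $n\le m$, the result follows.
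\end{proof}

So if the meridian lengths of a family of augmented knot diagrams tend
to $4$, then the least number of strands in a twist region must tend
to infinity. At the other extreme, one twist region on two strands
forces $\ell\le2$, whatever the other regions are. This value is
attained by regular augmented links, which have two strands in every
region \cite{futer-purcell}.

\begin{remark}
When there are several knotting strands, some hypothesis such as ours
on $C$ is needed. Augment the $(2,2,2)$ pretzel diagram, which has
three components. By the decomposition of Agol and Thurston
\cite[Appendix]{lackenby:volume}, the complement consists of two
copies of a right angled ideal polyhedron, cut out by a circle packing
and its dual. Here the packing consists of the lines
$\operatorname{Im}z=0$ and $\operatorname{Im}z=1$, the circles of
diameter $1$ centered at $(\pm1+i)/2$, and the circle of diameter
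$1/4$ centered at $i/8$.

One knotting strand corresponds to the vertices $0$ and $\infty$,
which are exchanged by the symmetry $z\mapsto1/(4\bar z)$. Every
hemispherical face has radius at most $1/2$. So the horoball above
height $1/2$ and its image at $0$, which are tangent, give a cusp with
embedded interior. A meridian crosses the strip
$0\le\operatorname{Im}z\le1$ once in each polyhedron, and so has
length $4$ on this cusp.
\end{remark}

\begin{thebibliography}{99}

\bibitem{adams:II}
C.~Adams, H.~Bennett, C.~Davis, M.~Jennings, J.~Novak, N.~Perry, and
E.~Schoenfeld, \emph{Totally geodesic Seifert surfaces in hyperbolic
knot and link complements II}, J. Differential Geom. \textbf{79}
(2008), 1--23. Authors and numbering as in arXiv:math/0411358.

\bibitem{adams:cusp}
C.~Adams, A.~Colestock, J.~Fowler, W.~Gillam, and E.~Katerman,
\emph{Cusp size bounds from singular surfaces in hyperbolic
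3-manifolds}, Trans. Amer. Math. Soc. \textbf{358} (2006), 727--741.

\bibitem{agol}
I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol.
\textbf{4} (2000), 431--449.

\bibitem{bk}
S.~D. Burton and E.~Kalfagianni, \emph{Geometric estimates from
spanning surfaces}, Bull. London Math. Soc. \textbf{49} (2017),
694--708; arXiv:1608.05035.

\bibitem{futer-purcell}
D.~Futer and J.~S. Purcell, \emph{Links with no exceptional
surgeries}, Comment. Math. Helv. \textbf{82} (2007), 629--664.

\bibitem{lackenby:word}
M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math.
\textbf{140} (2000), 243--282.

\bibitem{lackenby:volume}
M.~Lackenby, \emph{The volume of hyperbolic alternating link
complements}, with an appendix by I.~Agol and D.~Thurston, Proc.
London Math. Soc. (3) \textbf{88} (2004), 204--224.

\bibitem{mostow}
G.~D. Mostow, \emph{Quasi-conformal mappings in $n$-space and the
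rigidity of hyperbolic space forms}, Publ. Math. Inst. Hautes
\'Etudes Sci. \textbf{34} (1968), 53--104.

\bibitem{prasad}
G.~Prasad, \emph{Strong rigidity of $\mathbf{Q}$-rank $1$ lattices},
Invent. Math. \textbf{21} (1973), 255--286.

\bibitem{purcell}
J.~S. Purcell, \emph{Slope lengths and generalized augmented links},
Comm. Anal. Geom. \textbf{16} (2008), 883--905. Numbering as in
arXiv:math/0703638.

\bibitem{tt}
M.~Thistlethwaite and A.~Tsvietkova, \emph{An alternative approach to
hyperbolic structures on link complements}, Algebr. Geom. Topol.
\textbf{14} (2014), 1307--1337. Numbering as in arXiv:1108.0510.

\end{thebibliography}

\end{document}
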